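# Improved Lichnerowicz estimates and an Obata theorem for sub-Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge and Grong bounded the spectral gap of a sub-Laplacian in terms of five curvature constants. We show that, under their hypotheses, the bound can be raised whenever either of their two error constants is nonzero. For totally geodesic complements we give an explicit improvement, which is attained by a family of non-Yang–Mills structures. We extend their bound to arbitrary complements and measures, and prove that equality characterizes the Hopf fibrations. Finally, we give a version for distributions of any step.

## 1. Setting and results

### 1.1 Setting

Let $M$ be a closed connected manifold and $H\subset TM$ a bracket-generating subbundle of rank $n\ge2$ and corank $m\ge1$. Fix a metric $g_H$ on $H$ and a smooth positive density $\mu$. The sub-Laplacian $Lf=\operatorname{div}_\mu\operatorname{grad}_Hf$ has discrete spectrum and smooth eigenfunctions [Hö]. Let $\lambda_1$ be the first positive eigenvalue of $-L$.

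Choose any complement $V$ of $H$ with any metric $g_V$, and put $g=g_H\oplus g_V$. Throughout, $X,Y\in H$, $Z,W\in V$, and $(e_i)$ is an orthonormal frame of $H$. Tensor norms are Hilbert–Schmidt norms, and $\|\cdot\|$ is the $L^2(\mu)$ norm. We use the Bott connection
$$\nabla_XY=(\nabla^g_XY)_H,\quad \nabla_ZX=[Z,X]_H,\quad \nabla_XZ=[X,Z]_V,\quad \nabla_ZW=(\nabla^g_ZW)_V .$$
Its curvature is $R$. Its torsion is $T=-\mathcal R-\bar{\mathcal R}$, where $\mathcal R(X,Y)=[X,Y]_V$ and $\bar{\mathcal R}(Z,W)=[Z,W]_H$ are extended by zero. We write $\nabla_H$ for differentiation in horizontal directions. We have $\nabla_Hg_H=0$, but $\nabla$ need not be metric.

Define $J_Z\in\mathfrak{so}(H)$ by $\langle J_ZX,Y\rangle=\langle\mathcal R(X,Y),Z\rangle$. Define elements of $H^*\otimes V^*$ by
$$(SY)(X,Z)=\langle J_ZY,X\rangle,\quad (\tau Y)(X,Z)=\tfrac12(\nabla_Zg_H)(X,Y),\quad (\sigma W)(X,Z)=\tfrac12(\nabla_Xg_V)(Z,W).$$
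Define $\omega\in\Gamma(H^*)$ by $\operatorname{div}_\mu X=\sum_i\langle\nabla_{e_i}X,e_i\rangle+\omega(X)$. For a tensor $\Psi$ whose first argument is horizontal, let
$$\operatorname{div}\Psi=\sum_i(\nabla_{e_i}\Psi)(e_i,\dots)+\Psi(\omega^\sharp,\dots).$$
Finally, with $g_V^*$ the dual metric, put
$$B=-\operatorname{div}\mathcal R:H\to V,\qquad \mathscr W(Z,Z)=\tfrac12(\operatorname{div}\nabla_Hg_V^*)(Z^\flat,Z^\flat),$$
$$\operatorname{Ric}(\xi,X)=\sum_i\langle R(e_i,\xi)X,e_i\rangle-(\nabla_\xi\omega)(X)\qquad(\xi\in TM).$$

We consider the following bounds, with $N\in[n,\infty]$, $\rho_i>0$ and $\kappa_j\ge0$.

- **(H1)** $\operatorname{Ric}(X,X)-\omega(X)^2/(N-n)\ge\rho_1|X|^2$. The value $N=n$ is allowed only if $\omega=0$, and the quotient is then omitted.
- **(H2)** $|SX|^2\le\kappa_1|X|^2$ and $|BX|\le2\kappa_2|X|$.
- **(H3)** $\mathscr W(Z,Z)+|\tau X|^2-4\langle\sigma Z,\tau X\rangle-\operatorname{Ric}(Z,X)\le\kappa_3|Z|^2+\kappa_4|X|^2$.
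- **(H4)** $|J_Z|^2\ge\rho_2|Z|^2$.

By compactness, (H2) and (H3) always hold for some constants, and necessarily $\kappa_1>0$. Condition (H4) holds for some $\rho_2>0$ exactly when $H$ has step two.

Let $\Lambda_N(\rho)$ be the positive solution $\lambda$ of
$$\rho=\Big(1-\frac1N\Big)\lambda+\frac{(3s+2\kappa_2)(s+2\kappa_2)}{\rho_2},\qquad s=\sqrt{\kappa_1(\lambda+\kappa_3)}.\tag{1}$$
The right side is strictly increasing in $\lambda$. A positive solution exists if and only if $\rho\rho_2>4\kappa_2^2+3\kappa_1\kappa_3+8\kappa_2\sqrt{\kappa_1\kappa_3}$. Otherwise we set $\Lambda_N(\rho)=0$.

### 1.2 Known results

Berge and Grong take $\mu=\operatorname{vol}_g$ and assume
$$\text{(A) }\tau=0,\qquad\text{(B) }\operatorname{tr}\bar{\mathcal R}(Z,\mathcal R(X,\cdot))=0,\qquad\text{(C) }\operatorname{tr}_V\nabla_Xg_V=0 .$$
By the *Berge–Grong hypotheses* we mean these conditions, together with (H1)–(H4) for $N=n$ and $\kappa_4=0$, and $\Lambda_n(\rho_1)>0$. Section 2.1 checks that the assumptions of [BG] imply these. Their main theorem is
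$$\lambda_1\ge\Lambda_{BG}:=\Lambda_n(\rho_1).$$
The closed formula in [BG] is the solution of (1).

For $\kappa_2=\kappa_3=0$ the bound is $\rho_1\rho_2/(\frac{n-1}n\rho_2+3\kappa_1)$. This is the sharp estimate of Baudoin–Kim [BK] and Baudoin [Ba, Theorem 4.9] for totally geodesic Riemannian foliations satisfying the Yang–Mills condition $B=0$. Equality is characterized in [BK] under two further assumptions: transverse symmetries and the H-type condition. Sharp results for special geometries appear in [LW, IPV, BGRV].

Hladky [Hl] gave estimates in step two that allow (A) and (B) to fail. Recently Baudoin and Yang [BY] treated integrable $V$ without (A) or (C). For totally geodesic Riemannian Yang–Mills foliations, their curvature-dimension bound has $4\kappa_1$ in place of $3\kappa_1$. For totally geodesic Riemannian foliations, the positivity hypotheses of all these estimates force step two.

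### 1.3 New results

**Theorem 1 (strict improvement).** Assume the Berge–Grong hypotheses with $(\kappa_2,\kappa_3)\neq(0,0)$. Then
$$\lambda_1\ge\Lambda_{BG}+\varepsilon,$$
where $\varepsilon>0$ depends only on $n,\rho_1,\rho_2,\kappa_1,\kappa_2,\kappa_3$.

The Hopf fibrations show that the case $\kappa_2=\kappa_3=0$ must be excluded. We do not compute $\varepsilon$, but for $\kappa_3=0$ we also have an explicit estimate.

**Theorem 2 (explicit improvement).** Assume the Berge–Grong hypotheses with $\kappa_3=0<\kappa_2$. Put
$$r=\min(n,m),\qquad d_0=n\kappa_1-m\rho_2\ge0,\qquad\beta=2\kappa_2/\sqrt{\rho_2}.$$
For $\lambda>0$ put
$$h=\sqrt{\kappa_1\lambda/\rho_2},\qquad h_\theta=h\sqrt{1-\theta^2/r},\qquad\chi=\frac{d_0}{r\rho_2}\Big(4+\frac{6h}\beta\Big).$$
Then $\lambda_1\ge\Lambda^*$, where $\Lambda^*$ is the unique positive solution of
$$\rho_1=\Big(\frac{n-1}n+\chi+\frac{n\chi^2}{16}\Big)\lambda+\max_{0\le\theta\le1}(3h_\theta+\theta\beta)(h_\theta+\theta\beta).\tag{2}$$
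Moreover:

1. If $d_0=0$, then $\Lambda^*>\Lambda_{BG}$.
2. Let $\rho_1$ decrease to the positivity threshold $\beta^2$, with the other constants fixed. If $r\ge2$, then $\liminf\Lambda^*/\Lambda_{BG}\ge r/(r-1)$. If $r=1$, then $\Lambda^*$ is at least of order $\rho_1-\beta^2$, whereas $\Lambda_{BG}$ is of order $(\rho_1-\beta^2)^2$.
3. For all constants with $n=m=3$, $\kappa_1=\rho_2$ and $\rho_1/9\le\beta^2<\rho_1$, there is a structure on $S^3\times S^3$ with $\lambda_1=\Lambda^*$.

**Theorem 3 (arbitrary complement and measure; equality).** Assume only (H1)–(H4). Then
$$\lambda_1\ge\Lambda_N\big(\rho_1-4\sqrt{\kappa_1\kappa_4}\big).\tag{3}$$
Equality holds if and only if, after multiplying $g_H$, $g_V$ and $\mu$ by positive constants:

- $(M,g)$ is the unit sphere and $\mu=\operatorname{vol}_g$;
- $V$ is the vertical bundle of a complex, quaternionic or octonionic Hopf fibration;
- $N=n$, $\kappa_2=\kappa_3=\kappa_4=0$ and $(\rho_1,\rho_2,\kappa_1)=(n-1+3m,\,4n,\,4m)$.

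In particular, the H-type condition and the integrability of $V$ follow from equality. When (A)–(C) fail, (3) uses different tensors from [Hl, BY], and we do not claim that it always dominates those estimates.

For higher step, let $\mathcal R_k=\nabla_H^k\mathcal R$. Since $\nabla_XZ=[X,Z]_V$, induction shows that the brackets of length at most $j+2$ span $H$ plus the spans of the values of $\mathcal R_0,\dots,\mathcal R_j$. So by compactness, for **every** bracket-generating $H$ there are $j\ge0$, $C_0,\ell>0$ and $\eta\in(0,1]$ such that $|\omega|\le\ell$ and, for all $\alpha\in V^*$,
$$|\alpha\circ\mathcal R_k|\le C_0\ell^k|\alpha|\quad(0\le k\le j+1),\qquad\sum_{k=0}^j\ell^{-2k}|\alpha\circ\mathcal R_k|^2\ge(j+1)\eta^2C_0^2|\alpha|^2.\tag{4}$$

**Theorem 4 (arbitrary step).** Assume (H1)–(H3), and take constants as in (4). Put $\delta=\eta^{j+1}(2\sqrt n+2)^{-j(j+1)/2}$, and define $\Lambda_N$ using $\rho_2:=(C_0\delta)^2$. Then
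$$\lambda_1\ge\min\Big\{\frac{\ell^2\delta^2}9-\kappa_3,\ \Lambda_N\Big(\rho_1-4\sqrt{\kappa_1\kappa_4}-\frac{3\kappa_2\sqrt{\kappa_4}}{\ell\delta}\Big)\Big\}.$$
In particular, for a totally geodesic Riemannian Yang–Mills foliation of any step, with $\mu=\operatorname{vol}_g$ and $\operatorname{Ric}\ge\rho_1>0$ on $H$,
$$\lambda_1\ge\min\Big\{\frac{\ell^2\delta^2}9,\ \frac{\rho_1}{\frac{n-1}n+3\kappa_1(C_0\delta)^{-2}}\Big\}>0 .$$

## 2. Identities

### 2.1 Tensor identities

Split the first Bianchi identity for a connection with torsion into its $H$ and $V$ parts. This shows that $R$ satisfies the usual cyclic identity on $H$, and gives
$$(\nabla_X\mathcal R)(Y',Y)-(\nabla_Y\mathcal R)(Y',X)=(\nabla_{Y'}\mathcal R)(X,Y)\qquad(Y'\in H),\tag{5}$$
$$R(X,Y)Z=-(\nabla_Z\mathcal R)(X,Y),\tag{6}$$
$$R(X,Z)Y-R(Y,Z)X=\bar{\mathcal R}(Z,\mathcal R(X,Y)),\tag{7}$$
$$R(X,Z)W-R(X,W)Z=\mathcal R(\bar{\mathcal R}(Z,W),X).\tag{8}$$
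By the product rule, the form $X\mapsto\frac12\operatorname{tr}_V\nabla_Xg_V^*$ has divergence $\operatorname{tr}\mathscr W-2|\sigma|^2$. Hence
$$\int\operatorname{tr}\mathscr W\,d\mu=2\|\sigma\|^2,\qquad\text{and }\operatorname{tr}\mathscr W=2|\sigma|^2\text{ pointwise under (C)}.\tag{9}$$

We now compare with [BG]. Condition (C) and $\mu=\operatorname{vol}_g$ give $\omega=0$. Then (A), (B) and the trace of (7) give $\operatorname{Ric}(Z,X)=0$. So (H3) with $\kappa_4=0$ says $\mathscr W\le\kappa_3$.

The metric connection $\nabla'$ of [BG] agrees with $\nabla$ on sections of $H$. On $V$ it satisfies $\nabla'_XZ=\nabla_XZ+C_XZ$, where $C_XZ=T'(X,Z)$. Substitution shows that their $\operatorname{Ric}$, $S$ and $B|_H$ are ours, up to the sign of $S$. Also $\nabla_Xg_V^*=-(C_X+C_X^t)$. Differentiating again gives
$$\mathscr W(Z,Z)=\sum_i\Big(|C_{e_i}^tZ|^2-\big\langle(\nabla'_{e_i}C)_{e_i}Z-C_{e_i}^2Z,Z\big\rangle\Big),$$
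which is their definition of $\mathscr W$.

### 2.2 Divergence formulas

The following formulas extend those used in [BG, Hl]. For a smooth function $f$, let $u$ and $z$ be the horizontal and vertical parts of its gradient, and let $\alpha=df|_V$. Let $A$ be the symmetric part of $\nabla^2f|_{H\times H}$, and $A^0$ the trace-free part of $A$. Put
$$\mathcal M(X,Z)=(\nabla_X\alpha)(Z)=\nabla^2f(X,Z)=\nabla^2f(Z,X).$$
The definitions give $Lf=\operatorname{tr}A+\omega(u)$ and
$$\nabla_Xu=AX+\tfrac12J_zX,\quad\langle\nabla_Zu,X\rangle=(\mathcal M-2\tau u)(X,Z),\quad\langle\nabla_Xz,Z\rangle=(\mathcal M-2\sigma z)(X,Z).\tag{10}$$

**Lemma 5.** For every smooth $f$,
$$\operatorname{div}\nabla_uu=u(Lf)+\operatorname{Ric}(u,u)+|A|^2-\tfrac14|J_z|^2-\langle\mathcal M-2\tau u,Su\rangle,\tag{11}$$
$$\operatorname{div}\nabla_zu=z(Lf)+\operatorname{Ric}(z,u)+\langle\mathcal M-2\sigma z,\mathcal M-2\tau u\rangle,\tag{12}$$
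$$\operatorname{div}J_zu=\langle Bu,z\rangle+\langle\mathcal M,Su\rangle-\tfrac12|J_z|^2,\tag{13}$$
$$\operatorname{div}\big(\tfrac12(\nabla_Hg_V^*)(\alpha,\alpha)\big)=\mathscr W(z,z)-2\langle\sigma z,\mathcal M\rangle.\tag{14}$$

*Proof.* For any vector field $\xi$, the Ricci identity gives
$$\nabla_{e_i}\nabla_\xi u=\nabla^2_{\xi,e_i}u+R(e_i,\xi)u+\nabla_{\nabla_{e_i}\xi-T(e_i,\xi)}u .$$
Pair with $e_i$, sum, and add $\omega(\nabla_\xi u)$. The trace of an endomorphism of $H$ commutes with $\nabla$, so
$$\operatorname{div}\nabla_\xi u=\xi(Lf)+\operatorname{Ric}(\xi,u)+\sum_i\langle\nabla_{\nabla_{e_i}\xi-T(e_i,\xi)}u,e_i\rangle .$$
Taking $\xi=u$ and $\xi=z$, and using (10), gives (11) and (12). Formula (13) is the product rule for the form $X\mapsto-\alpha(\mathcal R(X,u))$, which is dual to $J_zu$. Formula (14) is also the product rule. ∎

## 3. The basic estimate

Assume (H1)–(H3). Let $Lf=-\lambda f$ with $\lambda=\lambda_1$ and $\|u\|=1$, so that $\|f\|^2=1/\lambda$. Take $s$ as in (1), and put
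$$v=\|z\|,\qquad E=\|A^0\|,\qquad\zeta=\sqrt{\kappa_1\kappa_4},$$
$$b=\int\langle Bu,z\rangle,\qquad p=\int\langle\tau u,Su\rangle,\qquad q=\int\langle\mathcal M-\tau u,Su\rangle .$$
Subtract (14) from (12), integrate, and apply (H3). This gives
$$\|\mathcal M-\tau u\|^2\le(\lambda+\kappa_3)v^2+\kappa_4.\tag{15}$$
Taking $Z=0$ in (H3) gives $\|\tau u\|^2\le\kappa_4$. Therefore
$$|b|\le2\kappa_2v,\qquad|p|\le\zeta,\qquad q\le\sqrt{s^2v^2+\zeta^2}\le sv+\zeta.\tag{16}$$
Integrating (13) gives
$$\|J_z\|^2=2(b+q+p).\tag{17}$$
As in Bakry–Émery theory, Cauchy–Schwarz gives
$$|A|^2+\frac{\omega(u)^2}{N-n}=|A^0|^2+\frac{(Lf-\omega(u))^2}n+\frac{\omega(u)^2}{N-n}\ge|A^0|^2+\frac{(Lf)^2}N.\tag{18}$$
Integrate (11) and use (17), (18) and (H1):
$$\rho_1+E^2\le\Big(1-\frac1N\Big)\lambda+\frac12b+\frac32q-\frac12p.\tag{19}$$

Now suppose that $\|J_z\|^2\ge\rho_2v^2$, as is the case under (H4). By (16) and (17), $\rho_2v^2\le2(s+2\kappa_2)v+2(\zeta+p)$. Since $\zeta+p\ge0$, this implies
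$$v\le\frac{2(s+2\kappa_2)}{\rho_2}+\frac{\zeta+p}{s+2\kappa_2}.\tag{20}$$
Consequently
$$\frac12b+\frac32q-\frac12p\le\frac{3s+2\kappa_2}2\,v+\frac32\zeta-\frac12p\le\frac{(3s+2\kappa_2)(s+2\kappa_2)}{\rho_2}+3\zeta+p .$$
With (19) and $p\le\zeta$, this proves (3). ∎

## 4. Proof of Theorem 1

If the theorem fails, there is a sequence of structures with the same $n,\rho_i,\kappa_j$ along which $\lambda\to\Lambda_{BG}>0$. We suppress the index. All limits are taken along this sequence, and $C$ denotes constants independent of the index.

Here $\tau=0$, $\omega=0$, $\operatorname{Ric}(z,u)=0$ and $p=\zeta=0$. By (H4), $m\le n(n-1)/2$. So (9) gives a uniform bound $|\sigma|\le a$.

**Step 1: near equality.** Put
$$s_0=\sqrt{\kappa_1(\Lambda_{BG}+\kappa_3)},\qquad v_0=2(s_0+2\kappa_2)/\rho_2>0,\qquad c=s_0v_0/\kappa_1.$$
The inequalities (16), (19) and (20) force $E\to0$, $v\to v_0$ and $q\to s_0v_0$. Let $\mathcal E=\mathcal M-cSu$. By (15),
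$$\|\mathcal E\|^2\le s^2v^2/\kappa_1-2cq+c^2\kappa_1\to0 .$$
We shall show that $v\to0$, a contradiction.

Write $y=|u|$ and $w=|z|$. These functions are Lipschitz, and almost everywhere
$$|\nabla_Hy|\le|A|+\tfrac12|J_z|,\qquad|\nabla_Hw|\le|\mathcal M|+aw.$$
Both right sides are bounded in $L^2$, by (15), (17) and $\|A\|^2=E^2+\lambda/n$.

**Step 2: the region where $w/y$ is large.** Since $(\kappa_2,\kappa_3)\ne(0,0)$,
$$\gamma:=\tfrac12c\rho_2-\Lambda_{BG}=\kappa_3+2\kappa_2s_0/\kappa_1>0 .$$
The form $\mathcal E(\cdot,z)$ is dual to $\nabla_zu-cJ_zu$. By (12) and (13),
$$\operatorname{div}\mathcal E(\cdot,z)=\tfrac c2|J_z|^2-\lambda w^2-c\langle Bu,z\rangle-2c\langle\sigma z,Su\rangle+\langle\mathcal M-2\sigma z,\mathcal E\rangle .$$
So there is a constant $t\ge1$ such that, far enough along the sequence,
$$\operatorname{div}\mathcal E(\cdot,z)\ge\tfrac\gamma2w(w-ty)-|\mathcal M-2\sigma z|\,|\mathcal E| .$$
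Let $\psi=(1-ty/w)_+$, with $\psi=0$ where $w=0$. The section $\psi z$ is Lipschitz, and $w|\nabla_H\psi|\le t|\nabla_Hy|+|\nabla_Hw|$ almost everywhere on $\{\psi>0\}$. Multiplying by $\psi$ and integrating by parts gives
$$\int(w-ty)_+^2\le C\|\mathcal E\|\to0 .$$
Hence, for $\Omega=\{w>2ty\}$,
$$\int_\Omega(w^2+y^2)\to0.\tag{21}$$

**Step 3: the remaining region.** Let $k=\sqrt{\lambda/n}$, and let $\vartheta=\arctan(kf/y)$ on $\{y>0\}$. We have $u(f)=y^2$ and $y\,u(y)=A(u,u)=-k^2fy^2+A^0(u,u)$. Also $\mathcal M(u,z)=\mathcal E(u,z)$, because $J_z$ is skew. Therefore, almost everywhere on $\{y>0\}$,
$$|u(y)+k^2fy|\le y|A^0|,\qquad|u(\vartheta)-ky|\le|A^0|,\qquad|u(w)|\le y|\mathcal E|+ayw.\tag{22}$$
Fix $K$ such that $Kk\ge(n+1)a+1$ along the sequence. Put
$$G=\min(w,2ty)^{n+1}\,y^{-n}e^{K\vartheta},$$
with $G=0$ where $y=0$. As a function of $(f,y,w)$, $G$ has bounded first derivatives, so it is Lipschitz on $M$. Moreover $0\le G\le C\min(y,w)$.

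We have $\operatorname{div}(Gu)=u(G)-nk^2fG$. Off $\Omega$, differentiating $y^{-n}$ produces a term $nk^2fG$, which cancels the last term. So (22) gives
$$\operatorname{div}(Gu)\ge yG-Cy(|A^0|+|\mathcal E|)\qquad\text{a.e. on }M\setminus\Omega .$$
On $\Omega$, (22) gives $|\operatorname{div}(Gu)|\le Cy(|f|+y+|A^0|)$. The integral of this over $\Omega$ tends to zero by (21). Since $\int\operatorname{div}(Gu)=0$, we obtain $\int_{M\setminus\Omega}yG\to0$.

Off $\Omega$, $w$ vanishes wherever $y$ does. Hölder's inequality for the probability measure $y^2\mu$ therefore gives
$$\int_{M\setminus\Omega}w^2\le\Big(\int_{M\setminus\Omega}(w/y)^{n+1}y^2\Big)^{2/(n+1)}\le C\Big(\int_{M\setminus\Omega}yG\Big)^{2/(n+1)}\to0 .$$
Together with (21), this shows $v\to0$. ∎

## 5. Proof of Theorem 2

By (9), $\kappa_3=0$ forces $\sigma=0$. So $\nabla$ is metric. We use the analogues of two identities of Yang–Mills theory: conservation of the current, and the divergence formula for the stress-energy tensor. We regard $B$ also as the form $B(X,Z)=\langle BX,Z\rangle$.

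### 5.1 Conservation of the current

The Ricci identity gives
$$\operatorname{div}B=\tfrac12\sum_{i,j}\big(R(e_i,e_j)\cdot\mathcal R+\nabla_{\mathcal R(e_i,e_j)}\mathcal R\big)(e_i,e_j).$$
By (6), the action of $R(e_i,e_j)$ on the value of $\mathcal R$ cancels the second term. Its action on the arguments contracts the skew tensor $\mathcal R$ with $\operatorname{Ric}|_H$. The latter is symmetric, because $R$ is skew and satisfies the cyclic identity on $H$. Hence $\operatorname{div}B=0$.

Integrating the divergence of $f\,\alpha\circ B$ now gives
$$b=-\int f\langle\mathcal M,B\rangle.\tag{23}$$

### 5.2 The stress-energy tensor

Let $D(X,Y)=\kappa_1\langle X,Y\rangle-\langle SX,SY\rangle$. Then $D\ge0$ and $\operatorname{tr}D=n\kappa_1-|\mathcal R|^2\le d_0$. So the eigenvalues of
$$\Theta=\tfrac14(d_0+\operatorname{tr}D)g_H-D$$
lie in $[-d_0/2,d_0/2]$. By (5), $-(\operatorname{div}D)(Y)=-\langle B,SY\rangle+\frac14Y|\mathcal R|^2$. Thus $(\operatorname{div}\Theta)(Y)=-\langle B,SY\rangle$.

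Integrating by parts and using $\|A\|\le\sqrt{\lambda/n}+E$, we get
$$\Big|\int f\langle B,Su\rangle\Big|=\Big|\int\big(\Theta(u,u)+f\langle\Theta,A\rangle\big)\Big|\le d_0\Big(1+\tfrac12\sqrt{n/\lambda}\,E\Big).\tag{24}$$

### 5.3 The estimate

The right side of (2) increases strictly from $\beta^2<\rho_1$ to infinity. It suffices to show that it is at least $\rho_1$ at $\lambda=\lambda_1$. If $v=0$, this follows from (16) and (19).

Otherwise put $\theta=b/(2\kappa_2v)\in[-1,1]$ and $t=\lambda\theta v/(2\kappa_2r)$. Since $B$ has rank at most $r$, we have $|B|^2\le4\kappa_2^2r$. By (15) and (23),
$$\|\mathcal M+tfB\|^2\le\lambda v^2-2tb+4\kappa_2^2rt^2/\lambda=\lambda v^2(1-\theta^2/r).$$
Write $q=\int\langle\mathcal M+tfB,Su\rangle-t\int f\langle B,Su\rangle$. Then (24) and (16) give $q\le\sqrt{\rho_2}\,v\,h'$, where
$$h'=\min\Big\{h,\ h_\theta+\frac{d_0}{r\rho_2\beta}\big(\lambda+\tfrac12\sqrt{n\lambda}\,E\big)\Big\}.$$
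Also $b\le\sqrt{\rho_2}\,v\,|\theta|\beta$. So (17) and (H4) give $\sqrt{\rho_2}\,v\le2(h'+|\theta|\beta)$.

Put $F(\theta)=(3h_\theta+\theta\beta)(h_\theta+\theta\beta)$. Since $h_\theta\le h'\le h$, (19) yields
$$\begin{aligned}\rho_1+E^2-\tfrac{n-1}n\lambda&\le(3h'+|\theta|\beta)(h'+|\theta|\beta)\\&\le F(|\theta|)+(6h+4\beta)(h'-h_\theta)\\&\le F(|\theta|)+\chi\big(\lambda+\tfrac12\sqrt{n\lambda}\,E\big).\end{aligned}$$
Finally, $\frac12\chi\sqrt{n\lambda}\,E-E^2\le n\chi^2\lambda/16$. This proves $\lambda_1\ge\Lambda^*$.

### 5.4 Comparison and sharpness

The equation for $\Lambda_{BG}$ is
$$\rho_1=\tfrac{n-1}n\lambda+\beta^2+4\beta h+3h^2.$$
Assertion 1 follows because $F(\theta)<\beta^2+4\beta h+3h^2$ for every $\theta\in[0,1]$.

For assertion 2, expand
$$F(\theta)=\beta^2\theta^2+4\beta h\,\theta\sqrt{1-\theta^2/r}+3h^2(1-\theta^2/r).$$
If $r\ge2$, this is at most $\beta^2+4\sqrt{1-1/r}\,\beta h+3h^2$. If $r=1$, it is at most $\beta^2+4h^2$, because $4\beta h\theta\sqrt{1-\theta^2}\le\beta^2(1-\theta^2)+4h^2\theta^2$. Since $\lambda$ is a fixed multiple of $h^2$, comparing the two equations as $h\to0$ proves the assertion.

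For assertion 3, let $X_i$ and $Y_i$ be the standard left-invariant frames on two copies of the unit sphere $S^3$, with $[X_1,X_2]=2X_3$ and $[Y_1,Y_2]=2Y_3$ cyclically. Fix $0<\epsilon\le1/3$. On $S^3\times S^3$, let $e_i=X_i+\epsilon Y_i$ and $Y_i$ be orthonormal frames of $H$ and $V$.

Let $\iota:H\to V$ send $e_i$ to $Y_i$, and put $a=2(\epsilon^2-\epsilon)$. With $\times$ the cross product on $H$,
$$\mathcal R(X,Y)=a\,\iota(X\times Y),\quad\nabla_{e_i}e_j=e_i\times e_j,\quad\nabla_{e_i}Y_j=2\epsilon\,\iota(e_i\times e_j),\quad\nabla_{Y_j}e_i=0 .$$
So $V$ is integrable, $\tau=\sigma=0$, and $B=2a(2\epsilon-1)\iota\ne0$. The first projection is a Riemannian submersion onto the unit sphere. Thus the constants are
$$\rho_1=2,\qquad\rho_2=\kappa_1=2a^2,\qquad\beta=\sqrt2(1-2\epsilon),\qquad d_0=0 .$$

Take $\lambda=3\epsilon^2$. The function $F$ is concave in $\theta^2$. Its derivative with respect to $\theta^2$ at $\theta=1$ is
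$$\beta^2-h^2+\sqrt{2/3}\,\beta h=2-6\epsilon+\epsilon^2>0.$$
Hence $\max F=F(1)=2(1-\epsilon^2)$, and (2) holds. So $\Lambda^*=3\epsilon^2$.

Linear functions on the second sphere satisfy $Lf=-3\epsilon^2f$, so $\lambda_1=\Lambda^*$. Varying $\epsilon$ and rescaling $g_H$ and $g_V$ gives all the stated constants. ∎

For example, $\epsilon=1/3$ gives $\lambda_1=\Lambda^*=1/3$, while $\Lambda_{BG}=0.235\ldots$

## 6. The equality case of Theorem 3

The Hopf fibrations have the stated constants. For them the bound (3) equals $n$, and linear functions satisfy $Lf=-nf$. So equality holds.

Conversely, assume equality in (3). As in [BK], we finish by applying the theorems of Obata and Escobales. The main work is to derive the H-type condition.

**Step 1: the equations.** For every first eigenfunction, each inequality used to prove (3) is an equality. At a maximum of $f$ we have $u=0$ and $Lf\neq0$, so equality in (18) forces $N=n$. Hence $\omega=0$.

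Equality in (20) gives $v>0$. Then $\sqrt{s^2v^2+\zeta^2}=sv+\zeta$ gives $\kappa_4=0$, so $\tau=0$. The remaining equalities give, pointwise,
$$A^0=0,\qquad|Su|^2=\kappa_1|u|^2,\qquad\mathcal M=cSu,\qquad\text{where }c=\frac{2s(s+2\kappa_2)}{\kappa_1\rho_2}.$$

Multiplying $g_V$ by $a>0$ replaces $(\rho_2,\kappa_1,\kappa_2,c)$ by $(a\rho_2,a\kappa_1,\sqrt a\kappa_2,c/a)$. Multiplying $g$ by $a$ divides $\lambda,\rho_i,\kappa_j$ by $a$. Both operations preserve equality. So we may assume $\lambda=n$ and $c=\frac12$, and this normalization does not depend on $f$. It gives
$$\rho_2=4(n+\kappa_3)+8\kappa_2s/\kappa_1.\tag{25}$$

Now rescale $f$ so that $\max f=1$. With $U=-fI+\frac12J_z$, we have
$$\nabla_Xu=UX,\qquad\nabla_Zu=\tfrac12J_Zu.\tag{26}$$
The Ricci identity $\nabla^2_{Z,X}u=\nabla^2_{X,Z}u-R(X,Z)u$ becomes
$$-\langle z,Z\rangle X+\tfrac12(\nabla_ZJ)_zX+\tfrac12J_{\nabla_Zz}X=\tfrac12J_ZUX+\tfrac12(\nabla_XJ)_Zu-R(X,Z)u.\tag{27}$$

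**Step 2: maximum points.** Suppose $f(x_0)=1$. At $x_0$ we have $u=z=0$, so (27) reads $J_{\nabla_Zz}=-J_Z$. By (H4), $\nabla_Zz=-Z$ at $x_0$.

Take a vertical curve from $x_0$ with parameter $t$ and initial velocity $W$. By (26), $u=0$ along it. There the symmetric part of (27) is
$$J_ZJ_z+J_zJ_Z=-8\langle Z,z\rangle I.$$
Since $z/t\to-W$ as $t\to0$, we obtain at $x_0$
$$J_ZJ_W+J_WJ_Z=-8\langle Z,W\rangle I.\tag{28}$$
In particular $\rho_2\le4n$. So (25) gives $\kappa_2=\kappa_3=0$ and $\rho_2=4n$. By (9), $\sigma=0$. Thus $\nabla$ is metric, $\mu$ is a constant multiple of $\operatorname{vol}_g$, and
$$\langle\nabla_Xz,Z\rangle=\tfrac12\langle J_Zu,X\rangle.\tag{29}$$

Along a curve from $x_0$ with initial velocity $X$, we have $u/t\to-X$. Hence $|SX|^2=\kappa_1|X|^2$ at $x_0$, and (28) gives $\kappa_1=4m$. Then $|\mathcal R|^2\le4mn$ everywhere by (H2). Comparing with the trace of (H4) gives
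$$|J_Z|^2=4n|Z|^2\quad\text{on }M.\tag{30}$$

By (26) and (29), the function $f^2+|u|^2+|z|^2$ has zero horizontal derivative. Since $H$ is bracket generating, it is identically $1$.

**Step 3: the relation (28) holds everywhere.** By (6), $(\nabla_ZJ)_W=-(\nabla_WJ)_Z$. Define the skew map $\bar J$ on $V$ by $\langle\bar JZ,W\rangle=\langle\bar{\mathcal R}(Z,W),u\rangle$.

Pair (27) with $Y$, and subtract the same equation with $X$ and $Y$ exchanged. Using (5) and (7), we get
$$-(\nabla_zJ)_Z+J_{\nabla_Zz}=-fJ_Z+\tfrac14[J_Z,J_z]+\tfrac12(\nabla_uJ)_Z+J_{\bar JZ}.$$
Put $\xi=z+\frac12u$ and $PZ=\nabla_Zz+fZ-\bar JZ$. Then
$$(\nabla_\xi J)_Z=\tfrac14[J_z,J_Z]+J_{PZ}.\tag{31}$$
Pair this with $J_Z$. By (30), $\langle PZ,Z\rangle=0$. So $P$ is skew, and
$$\langle\nabla_Zz,Z\rangle=-f|Z|^2.\tag{32}$$

Equation (31) now says that $\nabla_\xi J$ is tangent to the $O(H)\times O(V)$-orbit of $J$. For an orthonormal basis $(Z_a)$ of $V$, put
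$$\Phi=\sum_{a,b}|J_{Z_a}J_{Z_b}+J_{Z_b}J_{Z_a}+8\delta_{ab}I|^2.$$
This is an $O(H)\times O(V)$-invariant polynomial in $J$, and $\nabla$ is metric. Therefore $\xi\Phi=0$.

On the other hand, $\xi f=|z|^2+\frac12|u|^2\ge\frac12(1-f^2)$. So every forward orbit of $\xi$ starting in $\{f>-1\}$ accumulates on $\{f=1\}$, where $\Phi=0$ by Step 2. The set $\{f=-1\}$ has empty interior, because $Lf=-nf$. Thus $\Phi\equiv0$, and (28) holds on $M$.

**Step 4: the Riemannian Hessian.** Differentiating (32) gives $\langle\nabla^2_{X,Z}z,Z\rangle=-\langle u,X\rangle|Z|^2$. Differentiating (29), and using $(\nabla_ZJ)_Z=0$, (26) and (28), gives
$$\langle\nabla^2_{Z,X}z,Z\rangle=\tfrac14\langle J_Z^2u,X\rangle=-\langle u,X\rangle|Z|^2 .$$
So $\langle R(X,Z)z,Z\rangle=0$. By (8), this says $J_Z\bar{\mathcal R}(Z,z)=0$. Since $J_Z$ is invertible for $Z\neq0$,
$$\bar{\mathcal R}(\cdot,z)=0.\tag{33}$$

For a metric connection, $\operatorname{Hess}^gf(\nu,\nu)=\nabla^2f(\nu,\nu)-\langle T(\nu,\operatorname{grad}f),\nu\rangle$. With $\nu=X+Z$, this gives
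$$\operatorname{Hess}^gf(\nu,\nu)=-f|\nu|^2+2\mathcal M(X,Z)+\langle\mathcal R(X,u),Z\rangle+\langle\bar{\mathcal R}(Z,z),X\rangle=-f|\nu|^2 .$$
Obata's theorem [Ob] states that a complete connected manifold with a nonconstant solution of $\operatorname{Hess}f=-fg$ is the unit sphere. So $(M,g)$ is the unit sphere.

**Step 5: the fibration.** We have $L=\operatorname{tr}_H\operatorname{Hess}^g$, so every nonzero linear function is a first eigenfunction. Their gradients span every tangent space. Applying (33) to all of them gives $\bar{\mathcal R}=0$, so $V$ is integrable.

Since $\sigma=0$, the leaves are great spheres. A great sphere close to a given one meets a small normal disc exactly once, so the leaves have no holonomy. Since $\tau=0$, they are the fibres of a Riemannian submersion.

By Escobales [Es] and Ranjan [Ra], a Riemannian submersion of the unit sphere with connected totally geodesic fibres of positive dimension and codimension is, up to isometry, a Hopf fibration. Finally, (1) with $\lambda=n$ gives $\rho_1=n-1+3m$. ∎

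## 7. Proof of Theorem 4

We replace (H4) by an interpolation inequality of Landau–Kolmogorov type.

**Lemma 6.** With the constants of (4), every smooth section $\alpha$ of $V^*$ satisfies
$$\max\big\{\ell^{-1}\|\nabla_H\alpha\|,\ C_0^{-1}\|\alpha\circ\mathcal R\|\big\}\ge\delta\|\alpha\|.$$

*Proof.* Normalize $\|\alpha\|=1$. Put $\nu=\|\nabla_H\alpha\|/\ell$, $\Psi_k=\alpha\circ\mathcal R_k$ and $a_k=\|\Psi_k\|/(C_0\ell^k)$. Since $\delta\le1$, we may assume $\nu\le1$.

We have $\nabla_H\Psi_k=\Psi_{k+1}+(\nabla_H\alpha)\circ\mathcal R_k$. Hence
$$\|\Psi_{k+1}\|^2=-\int\langle\Psi_k,\operatorname{div}\Psi_{k+1}\rangle-\int\langle(\nabla_H\alpha)\circ\mathcal R_k,\Psi_{k+1}\rangle .$$
Using $|\operatorname{div}\Psi|\le\sqrt n|\nabla_H\Psi|+\ell|\Psi|$, we obtain, for $0\le k<j$,
$$a_{k+1}^2\le a_k\big(\sqrt n(a_{k+2}+\nu)+a_{k+1}\big)+\nu a_{k+1}.$$
Let $b_k=\max(\nu,a_0,\dots,a_k)$ and $\Gamma=2\sqrt n+2$. Then $b_{k+1}^2\le\Gamma b_kb_{k+2}$. By (4), $b_j\ge\eta$ and $b_{j+1}\le1$. Downward induction shows that $b_k>0$ and $b_{k+1}/b_k\le\Gamma^{j-k}/\eta$ for $k\le j$. Multiplying these inequalities for $k<j$ gives
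$$b_0\ge b_j\,\eta^j\,\Gamma^{-j(j+1)/2}\ge\delta.\qquad∎$$

Apply the lemma to $\alpha=df|_V$, with $f$ as in Section 3. We may assume $\sqrt{\lambda+\kappa_3}\le\ell\delta/3$, since otherwise the theorem holds.

If $\|J_z\|\ge C_0\delta v$, then Section 3 applies with $\rho_2=(C_0\delta)^2$ and gives the result.

Otherwise, the lemma and (15) give
$$\ell\delta v\le\|\mathcal M\|\le\sqrt{\lambda+\kappa_3}\,v+2\sqrt{\kappa_4}.$$
Thus $v\le3\sqrt{\kappa_4}/(\ell\delta)$ and $sv\le\zeta$. By (16) and (19),
$$\rho_1\le\Big(1-\frac1N\Big)\lambda+\frac{3\kappa_2\sqrt{\kappa_4}}{\ell\delta}+\frac72\zeta,$$
which again gives the result. The last assertion of the theorem is the case $N=n$, $\kappa_2=\kappa_3=\kappa_4=0$. ∎

**Examples of arbitrarily large step.** The connected sum of $k$ copies of $S^2\times S^2$ has a metric of positive Ricci curvature [SY]. Take the principal $\mathbb T^{2k}$-bundle whose Chern classes form a basis of the second integral cohomology. Give it a connection $H$ with harmonic curvature and a fixed flat metric on the fibres. This is a totally geodesic Riemannian Yang–Mills foliation with $\rho_1>0$.

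For a nonzero invariant $\alpha\in V^*$, the form $\alpha\circ\mathcal R$ is the pullback of a nonzero harmonic form. Such a form cannot vanish to infinite order at any point [AKS]. So $H$ is bracket generating, and Theorem 4 gives a positive bound. Since $n=4$ and $m=2k$, condition (H4) fails for $k\ge4$, and the step tends to infinity with $k$.
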